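\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Y}{{\rm Y}}
\newcommand{\tY}{\widetilde{\rm Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\ze}{\zeta}
\newcommand{\Res}{\operatorname*{Res}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Gelfand--Tsetlin formulas]
{A short proof of the Gelfand--Tsetlin formulas\\[0.2em]
for finite W-algebras and shifted Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Futorny, Molev and Ovsienko found bases of Gelfand--Tsetlin type
for generic finite-dimensional irreducible representations of the
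finite $W$-algebras of type $A$, together with the matrix elements
of the generators. We give an elementary proof of their theorem.
It uses four families of defining relations of the shifted Yangian
and the residues of one rational function.
\end{abstract}

\maketitle

\section{Introduction}

The finite $W$-algebras of type $A$ are quotients of shifted Yangians.
This theorem of Brundan and Kleshchev~\cite{bk:sy}, which extends
an observation of Ragoucy and Sorba~\cite{rs}, presents the algebra
$W(\pi)$ attached to a pyramid $\pi$ by generators and relations.
The corresponding highest weight theory is developed in \cite{bk:rs}.
For dominant highest weights subject to a generality condition,
Futorny, Molev and Ovsienko~\cite[Theorems~3.3 and~4.1]{fmo}
constructed a Gelfand--Tsetlin basis of the irreducible representation
$L(\la(u))$ and calculated the action of the generators, following
the work of Nazarov and Tarasov~\cite{nt:yg,nt:ry} and
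Molev~\cite{m:gt} on Yangians. Their proof moves raising operators
through products of lowering operators. It relies on polynomiality
results from \cite{bb,bk:rs}, on identities relating the raising and
lowering operators, and on a dimension bound coming from a tensor
product of representations of general linear Lie algebras and their
classical Gelfand--Tsetlin bases. The more general
construction of Futorny, Ramirez and Zhang~\cite{frz} takes this
theorem as its starting point.

The purpose of this note is to prove the theorem, with the same
basis vectors and the same normalization, without these ingredients.
We define operators on the vector space $V$ spanned by the
Gelfand--Tsetlin patterns and check only the relations which involve
the diagonal generators. These relations already determine an
irreducible highest weight module by its highest weight, so $V$ is
isomorphic to $L(\la(u))$. The quadratic relations and the Serre
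relations among the raising generators, or among the lowering
generators, are never verified. The check itself rests on one lemma:
the ways of changing one entry in the $r$-th row of a pattern by $\pm1$
correspond to the poles of a rational function $R_r(u)$, and the
product of the two matrix elements attached to such a change is,
up to sign, the residue. This lemma accounts for the boundary of the
set of patterns, for the commutator of raising and lowering generators,
and for the irreducibility of $V$. The only result we import is the
existence of the module $L(\la(u))$ that the theorem describes.

The closest argument we know is the proof of the classical
$\mathfrak{sl}_n$ formulas by Hersh and Lenart~\cite{hl}. It uses
a criterion of Donnelly~\cite{d}, which also avoids the Serre
relations, together with the lattice structure on patterns
and a rational function identity. We treat the off-diagonal matrix
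elements in the same way. Omitting the Serre relations in highest
weight theory is a standard device for Kac--Moody
algebras~\cite[Chapters~1 and~9]{k}. Our operators are the ones
deduced from the theorem in \cite[Section~2]{frz}, and their
coefficients are of the form familiar from the difference operator
representations of \cite{gklo,kwwy}. The link between matrix elements
and poles of the Cartan eigenvalues is well known in the theory of thin
modules; see e.g. \cite{fm,y}. Our contribution is to combine these
ideas into a direct proof for all pyramids.

\section{Shifted Yangians and finite $W$-algebras}

Fix positive integers $p_1\leqslant\dots\leqslant p_n$, the row
lengths of the pyramid $\pi$, and put $\si_i=p_{i+1}-p_i$.
The generators of the {\it shifted Yangian\/} $\Y_{\pi}(\gl_n)$
are the coefficients of the series
\[
d_i(u)=1+\sum_{s\geqslant1}d_i^{(s)}u^{-s},\qquad
e_j(u)=\sum_{s>\si_j}e_j^{(s)}u^{-s},\qquad
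f_j(u)=\sum_{s\geqslant1}f_j^{(s)}u^{-s},
\]
where $1\leqslant i\leqslant n$ and $1\leqslant j\leqslant n-1$. Write
\[
d_j(u)^{-1}d_{j+1}(u)=1+\sum_{s\geqslant1}h_j^{(s)}u^{-s},
\qquad \ve_{ij}=\de_{i,j+1}-\de_{ij}.
\]
In terms of these series, the first four families of defining
relations in \cite[Section~2]{fmo} read
\begin{align}
[d_i(u),d_j(v)]&=0,\label{dd}\\
[d_i(u),e_j^{(s)}]&=-\ve_{ij}\sum_{m\geqslant0}u^{-m-1}\,d_i(u)\,e_j^{(s+m)},
\label{de}\\
[d_i(u),f_j^{(s)}]&=\ve_{ij}\sum_{m\geqslant0}u^{-m-1}f_j^{(s+m)}\,d_i(u),
\label{df}\\
[e_i^{(s)},f_j^{(t)}]&=-\de_{ij}\,h_i^{(s+t-1)}.\label{ef}
\end{align}
Each of the other relations involves only the $e_j^{(s)}$ or only the
$f_j^{(s)}$, and we will not need their form. The {\it finite
$W$-algebra\/} $W(\pi)$ is obtained by imposing in addition
$d_1^{(s)}=0$ for $s>p_1$. Let $\tY$ be the algebra with the same
generators and with only the relations \eqref{dd}--\eqref{ef}.
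Since $W(\pi)$ is a quotient of $\tY$, an irreducible $W(\pi)$-module
is also irreducible over $\tY$.

The theorem is formulated in terms of the series
\begin{equation}\label{ABC}
\begin{aligned}
A_r(u)&=\prod_{i=1}^r(u-i+1)^{p_i}\,d_i(u-i+1),\\
B_r(u)&=(u-r+1)^{\si_r}A_r(u)\,e_r(u-r+1),\\
C_r(u)&=f_r(u-r+1)\,A_r(u),
\end{aligned}
\end{equation}
where $r\leqslant n$ in the first line and $r\leqslant n-1$ in the others.

Let $\la(u)=(\la_1(u),\dots,\la_n(u))$, where
$\la_i(u)=\prod_{k=1}^{p_i}(u+\la_i^{(k)})$ and $\la_i^{(k)}\in\CC$.
We call a nonzero vector $\ze$ in a $\tY$-module
a {\it highest vector of weight\/} $\la(u)$ if
\[
e_j(u)\,\ze=0\qquad\text{and}\qquad u^{p_i}d_i(u)\,\ze=\la_i(u)\,\ze
\]
for all $i,j$. As $A_j(u)$ is invertible, the first condition is
equivalent to $B_j(u)\,\ze=0$. For every $\la(u)$ there exists
an irreducible $W(\pi)$-module $L(\la(u))$ with a highest vector
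of weight $\la(u)$; see \cite[Chapters~5 and~6]{bk:rs}.
We fix such a vector $\ze$. The usual uniqueness argument
works over the larger algebra $\tY$.

\begin{lemma}\label{lem:unique}
Let $L$ and $L'$ be irreducible $\tY$-modules with highest vectors
$\ze$ and $\ze'$ of the same weight. Then there is an isomorphism
$L\to L'$ taking $\ze$ to $\ze'$.
\end{lemma}

\begin{proof}
Consider the highest vector $\eta=(\ze,\ze')$ of $L\oplus L'$, and
let $M$ be the span of the vectors
$f_{j_1}^{(s_1)}\cdots f_{j_m}^{(s_m)}\eta$ with $m\geqslant0$.
By induction on $m$, relation \eqref{df} shows that $M$ is stable under
the $d_i^{(s)}$, and then \eqref{ef} shows that it is stable under the
$e_j^{(s)}$. So $M$ is a submodule.

By \eqref{df}, the element $\rho=\sum_i i\,d_i^{(1)}$ satisfies
$[\rho,f_j^{(s)}]=f_j^{(s)}$. Hence the eigenspace of $\rho$ in $M$
which contains $\eta$ is $\CC\eta$. The vectors $(\ze,0)$ and
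$(0,\ze')$ have the same eigenvalue as $\eta$, so neither lies in $M$.
By irreducibility, $M$ has zero intersection with each summand and
projects onto each of them. Thus $M$ is the graph of the required
isomorphism.
\end{proof}

\section{Construction of basis vectors}

For complex numbers we write $x\leqslant y$ if $y-x$ is a nonnegative
integer. From now on the highest weight satisfies the dominance and
generality conditions of \cite{fmo}:
\begin{equation}\label{hyp}
\la_i^{(k)}\geqslant\la_{i+1}^{(k)}\quad(i<n,\ k\leqslant p_i),\qquad
\la_i^{(k)}-\la_j^{(m)}\notin\ZZ\quad(k\ne m).
\end{equation}

A {\it position\/} is a triple $a=(r,i,k)$ with
$1\leqslant i\leqslant r\leqslant n$ and $1\leqslant k\leqslant p_i$.
We call $r$ its row and $k$ its column, and denote by $I_r$
the set of positions in row $r$.
A {\it Gelfand--Tsetlin pattern\/} is an array $\La=(\la_{ri}^{(k)})$,
indexed by the positions, such that $\la_{ni}^{(k)}=\la_i^{(k)}$ and
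\begin{equation}\label{between}
\la_{r+1,i}^{(k)}\geqslant\la_{ri}^{(k)}\geqslant\la_{r+1,i+1}^{(k)}
\qquad\text{for}\quad r<n.
\end{equation}
For a position $a$ with $r<n$, the array $\La\pm\de_a$ is obtained by
adding $\pm1$ to the entry at $a$. Put
\[
l_i^{(k)}=\la_i^{(k)}-i+1,\qquad l_{ri}^{(k)}=\la_{ri}^{(k)}-i+1,
\qquad x_a=x_{ri}^{(k)}=-l_{ri}^{(k)}.
\]
Thus passing to $\La\pm\de_a$ replaces $x_a$ by $x_a\mp1$, and
\eqref{between} becomes
\begin{equation}\label{betweenx}
x_{r+1,i}^{(k)}\leqslant x_{ri}^{(k)}\leqslant x_{r+1,i+1}^{(k)}-1.
\end{equation}
We attach to $\La$ the polynomials $P_0(u)=1$ and
\[
P_r(u)=\prod_{a\in I_r}(u-x_a),\qquad
Q_a(u)=\frac{P_r(u)}{u-x_a}\quad(a\in I_r).
\]
In the notation $\la_{ri}(u)=\prod_k(u+\la_{ri}^{(k)})$ of \cite{fmo},
\[
P_r(u)=\la_{r1}(u)\,\la_{r2}(u-1)\cdots\la_{rr}(u-r+1).
\]
By \eqref{hyp}, the class of $x_{ri}^{(k)}$ modulo $\ZZ$ depends only
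on $k$ and determines $k$. By \eqref{betweenx}, $x_{ri}^{(k)}$
strictly increases with $i$. Hence each $P_r(u)$ has simple roots, and
the polynomials $P_1(u),\dots,P_n(u)$ determine $\La$.
For $1\leqslant r\leqslant n-1$ and $a\in I_r$, set
\begin{gather*}
\be_a(\La)=-\frac{P_{r+1}(x_a)}{Q_a(x_a)},\qquad
\ga_a(\La)=\frac{P_{r-1}(x_a)}{Q_a(x_a)},\\
R_r(u)=\frac{P_{r-1}(u)\,P_{r+1}(u+1)}{P_r(u)\,P_r(u+1)}.
\end{gather*}

\begin{lemma}\label{lem:poles}
The poles of $R_r(u)$ are the points $x_a$ for which $\La-\de_a$ is
a pattern and the points $x_a-1$ for which $\La+\de_a$ is a pattern,
where $a\in I_r$. These points are pairwise distinct, and the poles
are simple. In the two respective cases,
\begin{equation}\label{res}
\begin{aligned}
\be_a(\La-\de_a)\,\ga_a(\La)&=-\Res_{u=x_a}R_r(u),\\
\ga_a(\La+\de_a)\,\be_a(\La)&=\Res_{u=x_a-1}R_r(u).
\end{aligned}
\end{equation}
In particular, these products are nonzero.
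\end{lemma}

\begin{proof}
Linear factors of $R_r(u)$ coming from different columns vanish in
different classes modulo $\ZZ$, so we may consider one column $k$.
Let $j$ be the least index with $p_j\geqslant k$. If $j>r$, the column
does not meet $I_r$ and gives no poles. Otherwise write
$x_i=x_{ri}^{(k)}$, $y_i=x_{r-1,i}^{(k)}$ and $z_i=x_{r+1,i}^{(k)}-1$.
The conditions \eqref{betweenx} involving row $r$ of this column
say exactly that
\begin{equation}\label{gaps}
\begin{gathered}
z_j\in(-\infty,x_j-1],\qquad z_{r+1}\in[x_r,\infty),\\
y_i,\,z_{i+1}\in[x_i,x_{i+1}-1]\quad\text{for}\quad j\leqslant i<r.
\end{gathered}
\end{equation}
These intervals of $x_j+\ZZ$ are disjoint. The column contributes to
$R_r(u)$ the product
\[
\frac{u-z_j}{u-x_j+1}\cdot\frac{u-z_{r+1}}{u-x_r}\cdot
\prod_{i=j}^{r-1}\frac{(u-y_i)(u-z_{i+1})}{(u-x_i)(u-x_{i+1}+1)},
\]
with one fraction for each interval. Its denominator vanishes at the
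endpoints of the interval, and its numerator at the points listed in
\eqref{gaps}. If the interval is a single point, the fraction equals $1$.
Otherwise an endpoint is a simple pole unless one of the listed points
lies there. In either case, an endpoint is a pole precisely when it can
be moved one step inwards without violating \eqref{gaps}. For a left
endpoint $x_a$ this move is $\La\mapsto\La-\de_a$, and for a right
endpoint $x_a-1$ it is $\La\mapsto\La+\de_a$. This proves the
assertions about the poles.

To get \eqref{res}, write
\[
R_r(u)=\frac{1}{(u-x_a)(u-x_a+1)}\cdot\frac{P_{r-1}(u)}{Q_a(u)}
\cdot\frac{P_{r+1}(u+1)}{Q_a(u+1)}
\]
and note that $P_{r\pm1}(u)$ and $Q_a(u)$ are the same for $\La$ and
$\La\pm\de_a$. In the first case the last two fractions take the values
$\ga_a(\La)$ and $-\be_a(\La-\de_a)$ at $u=x_a$. In the second case
they take the values $\ga_a(\La+\de_a)$ and $-\be_a(\La)$ at
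$u=x_a-1$. The first fraction has residues $1$ and $-1$ at these points.
\end{proof}

Let $V$ be the vector space with a basis $\{\xi_\La\}$ indexed by the
patterns, and put $\xi_\La=0$ for all other arrays. Define operators on
$V$ by $d_r(u)\,\xi_\La=d_r^\La(u)\,\xi_\La$, where
\begin{equation}\label{actd}
d_r^\La(u)=\frac{P_r(u+r-1)}{u^{p_r}\,P_{r-1}(u+r-1)}
\in 1+u^{-1}\CC[[u^{-1}]],
\end{equation}
and, for $m\geqslant0$, by
\begin{equation}\label{actef}
\begin{aligned}
e_r^{(\si_r+m+1)}\,\xi_\La
&=\sum_{a\in I_r}(x_a-r)^m\,\be_a(\La)\,\xi_{\La+\de_a},\\
f_r^{(m+1)}\,\xi_\La
&=\sum_{a\in I_r}(x_a-r+1)^m\,\ga_a(\La)\,\xi_{\La-\de_a}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:module}
These operators make $V$ a $\tY$-module.
\end{lemma}

\begin{proof}
Relation \eqref{dd} is clear. Let $\La$ and $\La'=\La-\de_a$ be
patterns, where $a\in I_j$, and put $w=x_a-j+1$, with $x_a$ taken
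in $\La$. Increasing $s$ by one multiplies by $w$ both the matrix
element of $f_j^{(s)}$ from $\xi_\La$ to $\xi_{\La'}$ and that of
$e_j^{(s)}$ from $\xi_{\La'}$ to $\xi_\La$. So \eqref{de} and \eqref{df}
both reduce to
\[
d_i^{\La'}(u)=\Big(1+\frac{\ve_{ij}}{u-w}\Big)\,d_i^\La(u).
\]
This is immediate from \eqref{actd}: the only factors that change are
$u-w$ in the numerator of $d_j^\La(u)$ and $u-w+1$ in the denominator
of $d_{j+1}^\La(u)$, and each decreases by $1$.

For \eqref{ef}, apply $[e_r^{(\si_r+m+1)},f_s^{(m'+1)}]$ to $\xi_\La$.
Consider first the coefficient of $\xi_{\La+\de_a-\de_b}$, where
$a\in I_r$, $b\in I_s$, $a\ne b$, and $\La+\de_a-\de_b$ is a pattern.
The entrywise maximum and minimum of two patterns satisfy
\eqref{between}, so $\La+\de_a$ and $\La-\de_b$ are both patterns.
The coefficient is therefore a multiple of
\[
\be_a(\La-\de_b)\,\ga_b(\La)-\ga_b(\La+\de_a)\,\be_a(\La).
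\]
Put $\ve=\ve_{sr}$. Then $\be_a$ depends on $x_b$ only through
the factor $(x_a-x_b)^\ve$, and $\ga_b$ depends on $x_a$ only through
the factor $(x_b-x_a)^\ve$. Each of the two moves lowers $x_a-x_b$
by $1$. Hence each product equals $(x_a-x_b)^\ve(x_a-x_b-1)^\ve$
times the same factor, and the difference is zero.

The vector $\xi_\La$ itself occurs only if $s=r$. With $t=m+m'$, its
coefficient is
\[
\sum_a(x_a-r+1)^t\,\be_a(\La-\de_a)\,\ga_a(\La)
-\sum_a(x_a-r)^t\,\ga_a(\La+\de_a)\,\be_a(\La),
\]
where each sum runs over those $a\in I_r$ for which the shifted array is
a pattern. By Lemma~\ref{lem:poles}, this is minus the sum of the
residues of $(u-r+1)^tR_r(u)$ at all its finite poles. After a shift
of $u$, it is minus the coefficient of $u^{-1}$ in the expansion at
infinity of
\[
u^t\,R_r(u+r-1)=u^{t+\si_r}\,d_r^\La(u)^{-1}\,d_{r+1}^\La(u).
\]
This is the eigenvalue of $-h_r^{(t+\si_r+1)}$ on $\xi_\La$,
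as \eqref{ef} requires.
\end{proof}

Let $\La^0$ be the pattern with $\la_{ri}^{(k)}=\la_i^{(k)}$ at every
position. Any pattern $\La$ is reached from $\La^0$ by the following
{\it standard path}. Take $i=n-1,\dots,1$ in turn and, for each $i$,
take $r=i,\dots,n-1$ in turn. For each $k\leqslant p_i$, in any order,
lower the entry at $(r,i,k)$ by unit steps from $\la_i^{(k)}$ to its
value in $\La$. The only entries which bound it from below in
\eqref{between} are those at $(r+1,i+1,k)$ and, if $r>i$, at
$(r-1,i,k)$. They already have their final values, so all arrays
along the path are patterns.

\begin{thm}\label{thm:basis}
There is an isomorphism of $\tY$-modules $V\to L(\la(u))$ taking
$\xi_{\La^0}$ to $\ze$. Thus $L(\la(u))$ has a basis $\{\xi_\La\}$,
indexed by the patterns, in which the generators of $W(\pi)$ act by
\eqref{actd} and \eqref{actef}.
\end{thm}

\begin{proof}
None of the arrays $\La^0+\de_a$ is a pattern, and
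$u^{p_r}d_r^{\La^0}(u)=\la_r(u)$. So $\xi_{\La^0}$ is a highest vector
of weight $\la(u)$. By Lemma~\ref{lem:unique}, it remains to see that
$V$ is irreducible.

The eigenvalues $d_r^\La(u)$ determine the polynomials $P_r(u)$,
and hence $\La$. Every submodule is therefore spanned by basis vectors.
If it contains $\xi_\La$, then it contains all $\xi_{\La\pm\de_a}$,
because the matrix elements of $e_r^{(\si_r+1)}$ and $f_r^{(1)}$
between neighboring patterns are nonzero by Lemma~\ref{lem:poles}.
The standard paths connect all patterns, so a nonzero submodule
equals $V$.
\end{proof}

\section{Action of the generators}

We identify $V$ with $L(\la(u))$ and read off the formulas
of \cite[Theorem~4.1]{fmo}.

\begin{thm}\label{thm:action}
The series $A_r(u)$, $B_r(u)$ and $C_r(u)$ act on $L(\la(u))$ as
polynomials in $u$. For $r=1,\dots,n$,
\[
A_r(u)\,\xi_\La=\la_{r1}(u)\cdots\la_{rr}(u-r+1)\,\xi_\La,
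\]
and for every position $a=(r,i,k)$ with $r<n$,
\begin{align*}
B_r(-l_{ri}^{(k)})\,\xi_\La&=-\la_{r+1,1}(-l_{ri}^{(k)})\cdots
\la_{r+1,r+1}(-l_{ri}^{(k)}-r)\,\xi_{\La+\de_a},\\
C_r(-l_{ri}^{(k)})\,\xi_\La&=\la_{r-1,1}(-l_{ri}^{(k)})\cdots
\la_{r-1,r-1}(-l_{ri}^{(k)}-r+2)\,\xi_{\La-\de_a}.
\end{align*}
\end{thm}

\begin{proof}
By \eqref{actd}, the product defining $A_r(u)$ in \eqref{ABC}
telescopes, and $A_r(u)\,\xi_\La=P_r(u)\,\xi_\La$. Summing the
geometric series in \eqref{actef} gives
\begin{align*}
(u-r+1)^{\si_r}\,e_r(u-r+1)\,\xi_\La
&=\sum_{a\in I_r}\frac{\be_a(\La)}{u-x_a+1}\,\xi_{\La+\de_a},\\
f_r(u-r+1)\,\xi_\La
&=\sum_{a\in I_r}\frac{\ga_a(\La)}{u-x_a}\,\xi_{\La-\de_a}.
\end{align*}
The eigenvalues of $A_r(u)$ on $\xi_{\La+\de_a}$ and $\xi_\La$ are
$(u-x_a+1)\,Q_a(u)$ and $(u-x_a)\,Q_a(u)$. Hence
\begin{align*}
B_r(u)\,\xi_\La&=\sum_{a\in I_r}\be_a(\La)\,Q_a(u)\,\xi_{\La+\de_a},\\
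C_r(u)\,\xi_\La&=\sum_{a\in I_r}\ga_a(\La)\,Q_a(u)\,\xi_{\La-\de_a}.
\end{align*}
These are polynomials. At $u=x_a=-l_{ri}^{(k)}$ only the terms indexed
by $a$ survive, with coefficients $-P_{r+1}(x_a)$ and $P_{r-1}(x_a)$.
\end{proof}

It remains to compare our basis with the vectors constructed
in \cite{fmo} by lowering operators. For a pattern $\La$, put
\[
C_{ri}^\La=\prod_{k=1}^{p_i}\Big(C_r(-l_{ri}^{(k)}-1)\cdots
C_r(-l_i^{(k)}+1)\,C_r(-l_i^{(k)})\Big),
\]
where the $k$-th factor is $1$ if $l_{ri}^{(k)}=l_i^{(k)}$.
The vectors and normalizing constants of \cite{fmo} are
\[
\ze_\La=\prod_{i=1,\dots,n-1}^{\longrightarrow}
\big(C_{n-1,i}^\La\,C_{n-2,i}^\La\cdots C_{ii}^\La\big)\,\ze
\]
and
\[
N_\La=\prod_{(r,i,k)}\ \prod_{l}\
\Big(\prod_{j=1}^{i-1}\prod_{m=1}^{p_j}\big(l_j^{(m)}-l\big)
\prod_{j=i}^{r-1}\prod_{m=1}^{p_j}\big(l_{r-1,j}^{(m)}-l\big)\Big),
\]
where $(r,i,k)$ runs over the positions with $r<n$, and $l$ takes the
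values $l_i^{(k)},\,l_i^{(k)}-1,\dots,l_{ri}^{(k)}+1$.

\begin{thm}\label{thm:lowering}
We have $\ze_\La=N_\La\,\xi_\La$ and $N_\La\ne0$. Hence the vectors
$\ze_\La$ form a basis of $L(\la(u))$, and the generators act on the
vectors $N_\La^{-1}\ze_\La$ as in Theorem~\ref{thm:action}.
\end{thm}

\begin{proof}
Read from right to left, the operators in $\ze_\La$ follow the standard
path from $\La^0$ to $\La$. By Theorem~\ref{thm:action}, the step which
lowers $l_{ri}^{(k)}$ from $l$ to $l-1$ contributes the scalar
$P_{r-1}(-l)$, calculated for the current pattern. It is nonzero
by Lemma~\ref{lem:poles}, being the numerator of $\ga_a$ for that step.
At this moment the entries at $(r-1,j,m)$ have their initial values if
$j<i$ and their final values if $j\geqslant i$. So the scalar is the
bracket in the definition of $N_\La$.
\end{proof}

Theorems~\ref{thm:action} and~\ref{thm:lowering} together give
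\cite[Theorems~3.3 and~4.1]{fmo}. The branching rule
\cite[Corollary~4.2]{fmo} also follows. For $n\geqslant2$, let
$\pi'=(p_1,\dots,p_{n-1})$. The algebra $W(\pi')$ acts on $L(\la(u))$
through the series $d_i(u)$ with $i<n$ and $e_j(u),f_j(u)$ with $j<n-1$.

\begin{cor}\label{cor:branching}
As a $W(\pi')$-module, $L(\la(u))$ is the direct sum of the irreducible
highest weight modules $L'(\mu(u))$, each taken once, where
$\mu_i(u)=\prod_{k=1}^{p_i}(u+\mu_i^{(k)})$ for $i=1,\dots,n-1$ and
$\la_i^{(k)}\geqslant\mu_i^{(k)}\geqslant\la_{i+1}^{(k)}$.
\end{cor}

\begin{proof}
Each such $\mu(u)$ satisfies \eqref{hyp}. The generators of $W(\pi')$
preserve the span of the vectors $\xi_\La$ with
$\la_{n-1,i}^{(k)}=\mu_i^{(k)}$ for all $i,k$. They act there by
\eqref{actd} and \eqref{actef} for the pyramid $\pi'$ and the weight
$\mu(u)$, so Theorem~\ref{thm:basis} identifies this span
with $L'(\mu(u))$.
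\end{proof}

\end{document}
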